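\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts,indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\HFh}{\widehat{HF}}
\newcommand{\HFKh}{\widehat{HFK}}
\newcommand{\wh}{\widehat}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Prime summands of the zero surgery on a null-homotopic knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a nontrivial null-homotopic knot with irreducible exterior in a closed oriented $3$--manifold $Y$. Ni proved that the zero surgery on $K$ has no $S^1\times S^2$ summand. We constrain all the other summands. Apart from one aspherical summand with positive first Betti number, each of them is either a summand of $Y$, or a spherical manifold whose group embeds in $\pi_1(Y)$. Thus, if $Y$ is aspherical, the zero surgery is irreducible or has the form $A\#Y$. We exclude the second alternative when $Y$ is an L-space, when $K$ can be unknotted by crossing changes of one sign, and when $A$ is the zero surgery on a slice knot.
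\end{abstract}

\section{Introduction}

Let $K$ be a null-homologous knot in a closed, oriented, connected $3$--manifold $Y$, and write $Y_0(K)$ for the surgery along the Seifert longitude. Gabai \cite{G3} showed that $S^3_0(K)$ is irreducible whenever $K$ is nontrivial. One consequence, Property R, is the absence of an $S^1\times S^2$ summand. This consequence was extended to null-homotopic knots by Hom and Lidman \cite{HL} in irreducible rational homology spheres, and by Ni \cite{NiPropR} in general. Ni's theorem states that if $K$ is nontrivial and null-homotopic and $Y-K$ has no $S^1\times S^2$ summand, then $Y_0(K)$ has none.

These results leave separating spheres untouched. When $b_1(Y)>0$ and the exterior is irreducible, work of Gabai \cite{G2} and Lackenby \cite{Lackenby} shows that every sphere in $Y_0(K)$ bounds a rational homology ball. The obstructions of Scharlemann \cite{S2}, Taylor \cite{Taylor} and Baker--Taylor \cite{BT} start from an embedded sphere, disk or other small surface in $Y$, which a null-homotopy does not provide. In this paper we treat all the prime summands.

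\begin{thm}\label{thm:Summands}
Let $Y$ be a closed, oriented, connected $3$--manifold, and let $K\subset Y$ be a nontrivial null-homotopic knot with irreducible exterior. Then
\[Y_0(K)=A\#B\#C,\]
where $A$ is aspherical with $b_1(A)=b_1(Y)+1$, and $B,C$ (possibly $S^3$) satisfy:
\begin{enumerate}
\item The prime summands of $B$ are aspherical rational homology spheres, and they are homeomorphic to distinct terms of the prime decomposition of $Y$.
\item The prime summands of $C$ are spherical, and $\pi_1(C)$ embeds in $\pi_1(Y)$.
\end{enumerate}
\end{thm}

The summand $C$ does occur. Let $J$ be the right-handed trefoil, let $Y$ be the lens space $S^3_5(J)$, and let $K$ be a Seifert longitude of $J$ on the boundary of the surgery solid torus. Then $K$ is null-homologous, hence null-homotopic. It is a cable of the core of this solid torus, its exterior is irreducible, and $Y_0(K)$ is the connected sum of $S^3_0(J)$ and a lens space of order $5$. So one can hope for the full analogue of Gabai's theorem only under a hypothesis such as asphericity.

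Let $\kappa\subset Y_0(K)$ be the dual knot. We write $\HFh(Y_0(K);\kappa)$ for the Heegaard Floer homology over $\mathbb F(t)$ twisted by $\kappa$, where $\mathbb F=\mathbb Z/2\mathbb Z$.

\begin{thm}\label{thm:Irred}
Let $Y$ be a closed, oriented, connected, aspherical $3$--manifold, and let $K\subset Y$ be a null-homotopic knot with irreducible exterior. Then either $Y_0(K)$ is irreducible, or $b_1(Y)=0$ and $Y_0(K)=A\#Y$ with $A$ aspherical. Moreover, $Y_0(K)$ is irreducible in each of the following cases:
\begin{enumerate}
\item $Y$ is an L-space;
\item $K$ can be turned into the unknot by crossing changes, all of the same sign;
\item $\dim\HFh(Y_0(K);\kappa)<\dim\HFh(Y_0(K))$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:Slice}
Let $Y,K$ be as in Theorem~\ref{thm:Irred}, and let $J\subset S^3$ be a smoothly slice knot. Then $S^3_0(J)$ is not a proper connected summand of $Y_0(K)$.
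\end{cor}

We expect $Y_0(K)$ to be irreducible for every pair $(Y,K)$ in Theorem~\ref{thm:Irred}, but we have not proved this. What remains open is the case $Y_0(K)=A\#Y$, where $Y$ is a rational homology sphere and none of (1)--(3) holds. We use Ni's theorem as an input and do not reprove it.

The proofs run as follows. A null-homotopy of $K$ gives a homologically nontrivial sphere in the trace of the surgery. By a version of Klyachko's theorem \cite{Klyachko}, this forces $\kappa$ to be homotopic off $B$, and Theorem~\ref{thm:Summands} follows. The difficulty in Theorem~\ref{thm:Irred} is that different passages of $\kappa$ through $B$ may cancel homotopically. Each of (1)--(3) gives an equality of Floer ranks. We carry this equality down a sutured manifold hierarchy, and obtain a position of the reducing sphere in which no cancellation is possible. Then $K$ and the sphere lie in a submanifold with compressible boundary, where a theorem of Scharlemann \cite{S2} applies.

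Throughout, $X=Y_0(K)$ and $M$ is the exterior of $K$. A Seifert surface $F$ caps off to $\wh F\subset X$, and $\kappa$ is oriented so that $\kappa\cdot\wh F=1$. A sphere is {\it essential} if it bounds no ball, and $B^{\circ}$ is $B$ minus an open ball. Base points are omitted.

Section~\ref{sect:Algebra} contains the group theory. In Section~\ref{sect:Summands} we prove Theorem~\ref{thm:Summands} and record how Scharlemann's theorem will be used. Section~\ref{sect:Filling} constructs the hierarchy, and Section~\ref{sect:Main} completes the proofs of Theorem~\ref{thm:Irred} and Corollary~\ref{cor:Slice}.

\section{Spheres in one-relator complexes}\label{sect:Algebra}

Given a group $G$ and $w\in G$, attach a $2$--cell to a $K(G,1)$ along $w$. We call $(G,w)$ {\it homologically aspherical} if every map from $S^2$ to this complex is null-homologous.

\begin{prop}\label{prop:Aspherical}
Let $G_1,G_2$ be torsion-free groups, let $\varphi:G_1*G_2\to\mathbb Z$ be a homomorphism vanishing on $G_2$, and let $\varphi(w)=1$. If $w$ is not conjugate into $G_1$, then $(G_1*G_2,w)$ is homologically aspherical.
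\end{prop}

For $G_1=\mathbb Z$ this is essentially contained in work of Forester and Rourke \cite{FoR}. The two lemmas below are due in substance to Klyachko \cite{Klyachko}; see also Fenn--Rourke \cite{FeR}, and Chen \cite{Chen} for a different approach. We include proofs of the forms we need.

An element $a$ is {\it free relative to} a subgroup $P$ if $a$ has infinite order and $\langle P,a\rangle=P*\langle a\rangle$.

\begin{lem}\label{lem:Free}
If $P,P_1$ are torsion-free, every $a\in(P*P_1)\setminus P$ is free relative to $P$.
\end{lem}
\begin{proof}
Multiplying $a$ on both sides by elements of $P$ does not affect the statement. So we may assume that the normal form of $a$ begins and ends in $P_1$. As there is no torsion, the same holds for every nonzero power of $a$. Hence an alternating product of such powers and nontrivial elements of $P$ is nontrivial.
\end{proof}

\begin{lem}\label{lem:Cars}
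Let $G=\langle H,\tau\mid \tau^{-1}P\tau=P'\rangle$ be an HNN extension, and let
\begin{equation}\label{eq:Form}
w=c\,\tau\prod_{i=0}^m\big(b_i\,\tau^{-1}a_i\,\tau\big),\qquad c,a_i,b_i\in H,
\end{equation}
with $m\ge0$. If each $a_i$ is free relative to $P$ and each $b_i$ is free relative to $P'$, then $(G,w)$ is homologically aspherical.
\end{lem}
\begin{proof}
Build $K(G,1)$ as a graph of spaces. Represent $w$ by a loop which crosses the edge space, at its base point, once for each letter $\tau^{\pm1}$. Number the crossings $1,\dots,k$, where $k=2m+3$, and let $e_j$ be the coefficient following the $j$th crossing. Thus $e_k=c$.

Suppose there is a homologically nontrivial sphere. We may assume that it maps finitely many disjoint disks, the {\it vertices}, homeomorphically onto the $2$--cell, and maps the rest $\Omega$ to $K(G,1)$, transversely to the edge space. Choose such a sphere with the fewest vertices; there is at least one. The vertices and the arcs in the preimage of the edge space form a graph in $S^2$. Take a component $\mathcal G$ of this graph such that all other components lie in one face of $\mathcal G$.

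A vertex is positive or negative according as $\partial\Omega$ reads $w$ or $w^{-1}$ around it. An end of an arc has {\it type} $j^{\pm}$ if it lies at the $j$th crossing on a vertex of sign $\pm$. The direction in which $\partial\Omega$ crosses the edge space is $(-1)^{j+1}$ at $j^+$ and $(-1)^j$ at $j^-$. The two ends of an arc have opposite directions. A corner of a face has {\it index} $j$ if it reads $e_j^{\pm1}$.

Place the $2k$ types and two further points $\theta_0,\theta_1$ on an oriented circle, in the order
\[
k^+,\ (k-1)^-,\dots,2^-,\ 1^+,\ \theta_0,\ 1^-,\ 2^+,\dots,(k-1)^+,\ k^-,\ \theta_1.
\]
Traverse the boundary of each face in the direction of $\partial\Omega$. To a corner running from type $x$ to type $y$, assign the interval $(x,y)$ of the circle. To a side of an arc running from type $y$ to type $x$, assign $(x,y)$ as well. For a face $f$, let $d(f)$ be the number of its sides minus the number of its corners whose intervals contain a generic point $\theta$. This number does not depend on $\theta$. The corners at a vertex cover the circle once, and so do the two sides of an arc. Euler's formula therefore gives
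\begin{equation}\label{eq:Euler}
\sum_f\big(1-d(f)\big)=2.
\end{equation}

We claim that $d(f)\ge0$, with equality only if all corners of $f$ have the same index $j\ne k$. The corners containing $\theta_0$ are those of index $1$. Both sides adjacent to such a corner contain $\theta_0$: otherwise an arc would join $1^+$ to $2^-$, or $1^-$ to $2^+$, and its ends would have the same direction. So $d(f)\ge0$. Equality implies that all corners have index $1$, or that no corner or side contains $\theta_0$. The same argument applies to $\theta_1$ and the index $k-1$.

It remains to consider a face whose intervals all lie in one component of the complement of $\{\theta_0,\theta_1\}$. Take the component containing $1^-$; the other is symmetric. The possible corners are negative corners of index $k$ and positive corners of index $2,\dots,k-2$. A corner of the first kind passes from one side of the edge space to the other, always in the same direction, while those of the second kind return to the side where they started. Hence only the second kind occurs. If a corner of index $j$ is followed by one of index $j'$, the side between them has interval $(j'^+,(j+1)^+)$, so $j'\le j$. Going around the face, all indices agree. This proves the claim.

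By (\ref{eq:Euler}), at least two faces have $d=0$, so one of them contains no other vertices. Its boundary is null-homotopic, and gives a relation in $H$ between $e_j^{\pm1}$ and elements of $P$ (if $e_j$ is some $a_i$) or of $P'$ (if $e_j$ is some $b_i$). By freeness, two consecutive corners read mutually inverse powers $e_j^{\pm1}$, and the arc between them is null-homotopic in the edge space. This arc joins the same crossing on two vertices of opposite signs. These vertices can be cancelled by a homotopy, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Aspherical}]
Put $G=G_1*G_2$ and $\Lambda=\ker(\varphi|_{G_1})$. Choose $t\in G_1$ with $\varphi(t)=1$, and let $D_j=t^{-j}G_2t^j$. Then $\ker\varphi$ is the free product of $\Lambda$ and all the $D_j$. For $s\ge0$, the group $G$ is an HNN extension of $H_s=\Lambda*D_0*\cdots*D_s$ with stable letter $t$, which conjugates
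\[P=\Lambda*D_0*\cdots*D_{s-1}\quad\text{to}\quad P'=\Lambda*D_1*\cdots*D_s.\]
Some conjugate of $w$ has the form (\ref{eq:Form}) with $\tau=t$, $H=H_s$ and $m\ge-1$. Choose $s$ minimal, and then $m$ minimal. If $m\ge0$, minimality gives $a_i\notin P$ and $b_i\notin P'$, and Lemmas~\ref{lem:Free} and~\ref{lem:Cars} finish the proof.

Suppose $m=-1$, so $w$ is conjugate to $ct$. If $s\ge1$, rewriting the syllables of $c$ in $D_s$ as elements of $t^{-1}D_{s-1}t$ reduces $s$. So $s=0$, and
\[c=x_0y_1x_1\cdots y_nx_n,\qquad x_i\in\Lambda,\quad y_i\in G_2\setminus\{1\},\]
with $x_i\ne1$ for $0<i<n$. Since $w$ is not conjugate into $G_1$, we have $n\ge1$.

We now enlarge the group. Let $G^+$ be the HNN extension of $H=\Lambda*G_2*\langle z\rangle$ with relations $\tau^{-1}x\tau=z(t^{-1}xt)z^{-1}$ for $x\in\Lambda$. Identifying $t$ with $\tau z$, we have
\[G^+=G_1*G_2*\langle\tau\rangle=G_1*(\tau^{-1}G_2\tau)*\langle\tau\rangle.\]
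Regard $G$ as the free factor $G_1*(\tau^{-1}G_2\tau)$. Then $w$ is conjugate to
\[x_n\,\tau\,(zx_0)\,\tau^{-1}y_1\,\tau\,x_1\,\tau^{-1}y_2\,\tau\cdots x_{n-1}\,\tau^{-1}y_n\,\tau.\]
Each $y_i$ is free relative to $\Lambda$, and $zx_0,x_1,\dots,x_{n-1}$ are free relative to $z\Lambda z^{-1}$. By Lemma~\ref{lem:Cars}, $(G^+,w)$ is homologically aspherical. Its complex is, up to homotopy, the wedge of a circle and the complex of $(G,w)$, so the proposition follows.
\end{proof}

\section{Summands of the zero surgery}\label{sect:Summands}

In this section $Y,K$ are as in Theorem~\ref{thm:Summands}, and $w\in\pi_1(X)$ is the class of $\kappa$. The trace $W$ of the surgery is homotopy equivalent to $Y$ with a $2$--cell attached along $K$, and also to $X$ with a $2$--cell attached along $\kappa$. As $K$ is null-homotopic,
\begin{equation}\label{eq:Quotient}
\pi_1(Y)\cong\pi_1(W)\cong\pi_1(X)/\ncl{w}.
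\end{equation}

By \cite[Theorem~1.1]{NiPropR}, $X$ has no $S^1\times S^2$ summand. Exactly one of its prime summands has $b_1>0$. This is clear if $b_1(Y)=0$. Otherwise every sphere in $X$ bounds a rational homology ball, by \cite[Theorem~A.21]{Lackenby} as applied in \cite[Section~4]{NiPropR}. Call this summand $A$; it is aspherical. By geometrization, $X=A\#B\#C$, where $B$ collects the aspherical rational homology spheres and $C$ the spherical summands. Intersection with $\wh F$ defines $\varphi:\pi_1(X)\to\mathbb Z$, with $\varphi(w)=1$, which vanishes on $\pi_1(B)$ and $\pi_1(C)$.

\begin{prop}\label{prop:Conjugate}
For any such decomposition of $X$, the image of $w$ in $\pi_1(A)*\pi_1(B)$ is conjugate into $\pi_1(A)$.
\end{prop}
\begin{proof}
A null-homotopy of $K$ and the core of the $2$--handle form a sphere in $W$. It meets the cocore algebraically once, so it is nonzero in $H_2(W)$.

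Let $G=\pi_1(A)*\pi_1(B)$. The wedge of $A$ and the prime summands of $B$ is a $K(G,1)$, and the collapse map from $X$ to it is an isomorphism on $H_2$. Attaching a $2$--cell along $w$ does not change $H_2$ of either space, since $\varphi(w)\ne0$. So $(G,w)$ is not homologically aspherical, and Proposition~\ref{prop:Aspherical} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Summands}]
Let $\iota:\pi_1(X)\to\pi_1(Y)$ be the quotient map (\ref{eq:Quotient}).

For (2) we argue as in \cite{DLVVW}. Map $\pi_1(X)$ to $\mathbb Z*\pi_1(C)$, using $\varphi$ on $\pi_1(A)$ and killing $\pi_1(B)$. The image $w'$ of $w$ has exponent sum $1$ in the first factor. Since $\pi_1(C)$ is residually finite, it injects into $(\mathbb Z*\pi_1(C))/\ncl{w'}$ by the Gerstenhaber--Rothaus theorem \cite{GR}. This injection factors through $\iota$.

For (1), Proposition~\ref{prop:Conjugate} shows that the projection $\pi_1(X)\to\pi_1(B)$ kills $w$. It induces $r:\pi_1(Y)\to\pi_1(B)$ with $r\circ\iota=\mathrm{id}$ on $\pi_1(B)$. Let $B_j$ be a prime summand of $B$. By the Kurosh Subgroup Theorem, $\iota(\pi_1(B_j))$ lies in a conjugate $\Gamma_j$ of the group of an aspherical summand of $Y$. It has finite index in $\Gamma_j$, because the corresponding cover is homotopy equivalent to the closed manifold $B_j$. The kernel of $r|_{\Gamma_j}$ is therefore finite, hence trivial.

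Now $r(\Gamma_j)$ contains the free factor $\pi_1(B_j)$ with finite index. Free factors are malnormal, so $r(\Gamma_j)=\pi_1(B_j)$. Distinct $B_j$ give nonconjugate $\Gamma_j$, as one sees by applying $r$. Finally, closed aspherical $3$--manifolds are determined up to homeomorphism by their groups \cite[Section~2.1]{AFW}.
\end{proof}

\begin{cor}\label{cor:AY}
Suppose that $Y$ is aspherical and $X$ is reducible. Then $b_1(Y)=0$, and $X=A\#B$ with $B\cong Y$ as oriented manifolds. Moreover, $\pi_1(A)$ maps trivially to $\pi_1(Y)$.
\end{cor}
\begin{proof}
As $\pi_1(Y)$ is torsion-free, $C=S^3$, and so $B\ne S^3$. By Proposition~\ref{prop:Conjugate} and (\ref{eq:Quotient}), $\pi_1(Y)$ is the free product of $\pi_1(B)$ and a quotient of $\pi_1(A)$. This quotient must be trivial. Since $X$ and $Y$ cobound $W$, the resulting homotopy equivalence $B\to Y$ has degree one.
\end{proof}

We will use the following part of \cite[Theorem~6.1]{S2}. Let $Z$ be a compact orientable $3$--manifold with compressible boundary, and let $K\subset Z$ be a knot such that $Z-K$ is irreducible and $\partial Z$ is incompressible in $Z-K$. If a nontrivial surgery on $K$ is reducible, then $K$ is cabled and the slope is that of the cabling annulus. In particular, the surgery has a lens space summand.

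\begin{prop}\label{prop:Trivial}
Suppose that $Y$ is aspherical. Let $Z\subset Y$ be a compact connected submanifold containing $K$ in its interior, such that $\pi_1(Z)\to\pi_1(Y)$ is trivial. Let $Z'\subset X$ be the result of the surgery on $Z$. Then $Z'$ contains no essential sphere of $X$.
\end{prop}
\begin{proof}
Suppose otherwise. We simplify $\partial Z$ while keeping all these properties. If $\partial Z$ compresses outside $Z$, add a neighborhood of the disk to $Z$. If it compresses in $Z-K$, cut $Z$ along the disk and keep the component containing $K$. By an innermost disk argument, some essential sphere of $X$ in $Z'$ misses the disk. It lies in the component we keep, since $M$ is irreducible. A sphere in $\partial Z$ bounds a ball in $M$ outside $Z$, which we add to $Z$.

This process stops. At the end $\partial Z\ne\emptyset$, since $\pi_1(Y)\ne1$. Moreover $\partial Z$ has no sphere components and is incompressible in $M$, so $Z-K$ is irreducible. As $\partial Z$ is not $\pi_1$--injective in $Y$, it compresses in $Z$. By Scharlemann's theorem $X$ has a lens space summand, contradicting Corollary~\ref{cor:AY}.
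\end{proof}

\section{Filling sutures}\label{sect:Filling}

In this section $Y$ is a rational homology sphere, and $K$ is a null-homologous knot of genus $g\ge1$ with irreducible exterior. We consider the condition
\begin{equation}\label{eq:Star}
\sum_{\langle c_1(\fs),[\wh F]\rangle=2-2g}\dim\HFh(X,\fs;\kappa)=2\dim\HFKh(Y,K,g).\tag{$*$}
\end{equation}
Our aim is the following proposition.

\begin{prop}\label{prop:Sphere}
Suppose that \eqref{eq:Star} holds, and that $X=A\#B$ with $A,B$ aspherical and $b_1(B)=0$. Then $X$ contains a submanifold $Q\cong B^{\circ}$, with $\partial Q$ transverse to $\kappa$, which has the following property. Every subarc of $\kappa$ which has its endpoints in $Q$, but is not contained in $Q$, projects to a homotopically nontrivial loop in $X/Q$.
\end{prop}

We use a hierarchy transverse to $\kappa$, in the spirit of Scharlemann \cite{S1}, and control it by sutured Floer homology over $\mathbb F$. We suppress the sutures from the notation. If $\omega$ is a properly embedded oriented $1$--manifold in a balanced sutured manifold $P$, then $SFH(P;\omega)$ is the homology over $\mathbb F(t)$ twisted by $\omega$. Its dimension is at most $\dim SFH(P)$, as one sees by putting $t=1$. When we twist by two such $1$--manifolds, we use two variables. We need the following known facts.

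\begin{itemize}
\item[(S1)] Let $S$ be a decomposing surface without closed components. Assume that in each component of $R(P)$, the closed components of $\partial S$ are parallel, coherently oriented and {\it boundary-coherent}; the last word means homologically nontrivial, or oriented as the boundary of the subsurface they bound. If $P\rightsquigarrow P'$ is the decomposition along $S$, then $SFH(P')$ is the sum of the $SFH(P,\fs)$ over the {\it outer} $\fs$. These are the Spin$^c$ structures represented by a vector field which nowhere equals the negative normal of $S$ \cite[Theorem~1.3]{J2}. The isomorphism is compatible with regluing vector fields \cite{J3}. It comes from a bijection of generators and disks, and holds with twisted coefficients as well (compare \cite{NiNS}).

\item[(S2)] A connected irreducible balanced $P$ is taut if and only if $SFH(P)\ne0$, and is a product if and only if $\dim SFH(P)=1$ \cite{J1,J2,J3,NiFib}. There are K\"unneth formulas for disjoint unions and for connected sums with closed manifolds. Decomposing along a product disk does not change $SFH$, and replacing a suture by three parallel ones doubles its dimension. These last two statements also hold with twisted coefficients.

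\item[(S3)] If $P$ is taut, each nonzero class in $H_2(P,\partial P)$ is represented by a groomed surface giving a taut decomposition \cite[Lemma~0.7]{G2}. A groomed surface meets each component of $R(P)$ either in parallel, coherently oriented, nonseparating closed curves, or in arcs which meet each suture with a constant sign. Decomposition along a product disk or an incompressible product annulus preserves both tautness and its failure \cite[Lemma~3.12]{G1}.

\item[(S4)] A taut balanced $P$ can be decomposed along finitely many disjoint incompressible product annuli into a reduced sutured manifold \cite[Section~2]{J3}. If $P$ is taut, reduced and horizontally prime and $H_2(P)=0$, then the support of $SFH(P)$ affinely spans $H^2(P,\partial P;\mathbb R)$ \cite[Theorem~3]{J3}.
\end{itemize}

To {\it fill} a suture is to attach a cylinder $D^2\times I$ along it, with $D^2\times\{0\}$ added to $R_-$ and $D^2\times\{1\}$ added to $R_+$. A Spin$^c$ structure $\fs$ extends to $\wh\fs$ by the vertical vector field. A decomposing surface $S$ which meets the filled sutures only in circles extends to $\wh S$ by horizontal disks.

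\begin{lem}\label{lem:Filling}
Let $\wh P$ be obtained from $P$ by filling some sutures, both being balanced. Let $\omega$ be a union of upward vertical arcs in the cylinders, at least one in each. Then for every Spin$^c$ structure $\mathfrak u$ on $\wh P$,
\[\dim SFH(\wh P,\mathfrak u;\omega)\le\sum_{\wh\fs=\mathfrak u}\dim SFH(P,\fs).\]
The same holds if both sides are twisted by a further $1$--cycle. Moreover, $\fs$ is outer for $S$ if and only if $\wh\fs$ is outer for $\wh S$.
\end{lem}
\begin{proof}
Capping off boundary circles of a Heegaard diagram for $P$ gives a diagram for $\wh P$, which we may take to be admissible. The twisted complex of $\wh P$ is then defined over $\mathbb F[t]$, and putting $t=0$ gives the complex of $P$. Specialization can only increase the dimension of homology.

The obstruction to being outer is, on each component of the surface, the algebraic number of points where the vector field equals the negative normal. There are no such points on the horizontal disks.
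\end{proof}

From now on we assume the hypotheses of Proposition~\ref{prop:Sphere}. Let $F_1,\dots,F_k$ be a maximal family of disjoint, pairwise nonparallel, genus $g$ Seifert surfaces, in their cyclic order along $\kappa$. Cutting $M$ along them gives a taut sutured manifold $\cN=N_1\sqcup\dots\sqcup N_k$, where $N_i$ lies between $F_i$ and $F_{i+1}$. By \cite[Theorem~1.5 and Proposition~8.6]{J2},
\[\dim SFH(\cN)=\dim\HFKh(Y,K,g)>0.\]
Filling the suture of each $N_i$ gives $\wh\cN$, which is $X$ cut along the $\wh F_i$. These surfaces are incompressible. This follows from \eqref{eq:Star} and the adjunction inequality if $g\ge2$, and from the absence of nonseparating spheres if $g=1$.

\begin{lem}\label{lem:Classes}
There are classes $\alpha_i\in H^1(\wh N_i;\mathbb Z)$ such that, for each $i$, the restrictions of $\alpha_{i-1}$ and $\alpha_i$ to $\wh F_i$ are nonzero and have the same divisibility.
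\end{lem}
\begin{proof}
We work rationally and clear denominators at the end. The image $\mathcal L_i$ of $H^1(\wh N_i)$ in $H^1(\wh F_i)\oplus H^1(\wh F_{i+1})$ is Lagrangian. So either it is the graph of a symplectic isomorphism, or it contains nonzero vectors of both forms $(a,0)$ and $(0,b)$. In either case it contains a vector with both entries nonzero. If some $\mathcal L_j$ is of the second kind, choose such vectors for $i\ne j$, rescale them successively so that they match, and choose $\alpha_j$ to match at both ends.

Otherwise, the composite of the $k$ isomorphisms is a rational matrix of determinant $1$. Its Smith normal form is $\mathrm{diag}(d_1,\dots,d_{2g})$, with $d_j>0$ and $d_{j+1}/d_j\in\mathbb Z$. Hence $1/d_1$ and $d_{2g}$ are integers. The primitive vector $(1/d_1,0,\dots,0,1)$ has the primitive image $(1,0,\dots,0,d_{2g})$, and it determines the required classes.
\end{proof}

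By (S3), there is a groomed surface $S\subset\cN$ dual to the $\alpha_i$ which gives a taut decomposition $\cN\rightsquigarrow\cN'$. Here and below, closed components of groomed surfaces are null-homologous and are discarded. The surface $S$ meets the sutures only in circles. It meets each of the two copies of $F_i$ in the same number $m_i>0$ of parallel nonseparating curves.

We will continue the decomposition $\wh\cN\rightsquigarrow\wh{\cN'}$ along $\wh S$, one component at a time. A {\it piece} is a component $\wh P$ obtained in this way, together with a sutured manifold $P\subset\wh P$, such that:
\begin{itemize}
\item[(P1)] All the decomposing surfaces used are incompressible and meet $\kappa$ only positively. Apart from the $\wh F_i$, they have no closed components. Every component produced has $\chi(R_+)=\chi(R_-)$.
\item[(P2)] $P$ is taut, and $\wh P$ is balanced and is obtained from $P$ by filling sutures. The set $\kappa\cap\wh P$ consists of vertical arcs in the cylinders, at least one in each.
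\item[(P3)] $\dim SFH(\wh P;\kappa)=\dim SFH(P)$.
\item[(P4)] $\wh P$ contains an essential sphere of $X$.
\end{itemize}

Suppose that no surface used after the $\wh F_i$ has a closed component. Then each component of the union of the decomposing surfaces contains a nonseparating surface $\wh F_i$. This has two consequences. First,
\begin{equation}\label{eq:Ball}
\text{every sphere in }\wh P\text{ bounds a ball or a copy of }B^{\circ}\text{ in }\wh P.
\end{equation}
Second, $X-P$ is connected and contains $\kappa$. A closed surface in $P$ is null-homologous in $X$ since it misses $\kappa$, and so it bounds in $P$. Thus $H_2(P)=0$.

Call a decomposing surface in $P$ {\it good} if it gives a taut decomposition, has no closed components, and meets the filled sutures only in circles, and if its closed boundary curves are parallel and coherently oriented in each component of $R(P)$, and are boundary-coherent and homotopically nontrivial in $R(\wh P)$.

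\begin{lem}\label{lem:Open}
Let $S_1$ be either $S\subset\cN$ or a good surface in a piece. Then $\wh S_1$ has no closed component. If the decomposition along $\wh S_1$ has nonzero twisted $SFH$, then $\wh S_1$ is incompressible.
\end{lem}
\begin{proof}
A closed component $\Theta$ meets $\kappa$, always positively. So it is nonseparating, represents the generator of $H_2(X)$, and meets $\kappa$ once. It separates the two boundary components of some $\wh N_i$. The difference $\chi(R_+)-\chi(R_-)$ is unchanged by decompositions, and the part of $\wh N_i$ between $\wh F_i$ and $\Theta$ is cut into components on which this difference vanishes. Hence $\Theta$ has genus $g$. By maximality, $\Theta\cap M$ is parallel to $F_i$ or to $F_{i+1}$. The part of $\wh S$ in the product region would then bound a nonzero multiple of a nonseparating curve in $\wh F_i$ or $\wh F_{i+1}$, which is impossible.

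Now let $\wh{P'}$ be the result of the decomposition. By (\ref{eq:Ball}), each of its components is irreducible after removing at most one summand $B$. By (S2), nonvanishing implies that $R(\wh{P'})$ is incompressible. The same holds before the decomposition. The boundary of a compressing disk for $\wh S_1$ therefore bounds a disk $D\subset R(\wh{P'})$. If $D\not\subset\wh S_1$, an innermost closed curve of $\partial\wh S_1$ in $D$ is null-homotopic in the original manifold, and hence in its surface $R$. This contradicts our assumptions on $\partial S_1$.
\end{proof}

\begin{lem}\label{lem:First}
Some component of $\cN'$ gives a piece.
\end{lem}
\begin{proof}
We close up $\wh S$ by regluing, as in \cite{NiFib}. Cut $X$ along a parallel copy of each $\wh F_i$ and reglue, fixing a disk around $\kappa$, so that the two families of $m_i$ curves match. Call the result $X_1$, and let $T\subset X_1$ be the closed surface formed by $\wh S$. Let $L_i\subset F_i$ be a curve crossing each of the $m_i$ curves once, positively with respect to $T$. Put $L=\bigcup L_i$ and
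\[h(\fs)=\dim\HFh(X_1,\fs;\kappa,L).\]
Let $\mathcal T$ be the set of $\fs$ with $\langle c_1(\fs),[\wh F_1]\rangle=2-2g$. We claim that
\begin{equation}\label{eq:Total}
\sum_{\fs\in\mathcal T}h(\fs)=2\dim SFH(\cN).
\end{equation}
For $X$ in place of $X_1$ this is \eqref{eq:Star}, because $L$ is rationally null-homologous in $X$. The regluing is a product of Dehn twists along nonseparating curves disjoint from $\kappa\cup L$. For each twist, consider the surgery exact triangle \cite{OSzAnn2}, twisted by $\kappa$ and $L$. In the third manifold, $[\wh F_1]$ is represented by a surface of genus $g-1$. Its contribution in the relevant Spin$^c$ structures is zero: by the adjunction inequality if $g\ge2$, and because there is a sphere meeting $\kappa$ once if $g=1$ \cite{NiNS}. So each twist preserves the sum, proving (\ref{eq:Total}).

Give the exterior $M_1$ of $\kappa\subset X_1$ two sutures parallel to $\partial F_i$, with all the $\partial F_i$ in the first one. Filling that suture gives $X_1$ minus a ball. Decomposing $M_1$ along the $F_i$ gives $\cN$ with one suture tripled. So the part of $SFH(M_1)$ lying over $\mathcal T$ also has dimension $2\dim SFH(\cN)$. By Lemma~\ref{lem:Filling} and (\ref{eq:Total}), for each $\fs\in\mathcal T$ the part lying over $\fs$ has dimension exactly $h(\fs)$.

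Let $\Sigma$ be the oriented double curve sum of $T$ and the $\wh F_i$, and let $\mathcal T'\subset\mathcal T$ consist of the structures which are outer for $\Sigma$. Decomposing further along $S$ picks out a summand of $SFH(M_1)$ of dimension $2\dim SFH(\cN')$. It lies over structures represented by vector fields positively transverse to $T$ and the $\wh F_i$, and hence to $\Sigma$. Therefore
\begin{equation}\label{eq:Lower}
2\dim SFH(\cN')\le\sum_{\fs\in\mathcal T'}h(\fs).
\end{equation}

Each curve of $T\cap\wh F_i$ gives a product annulus in $X_1$ cut along $\Sigma$, joining the two resolved sheets. Decomposing along all these annuli gives $\wh{\cN'}$. After a small isotopy, $L$ is positively transverse to $\Sigma$, and $\Sigma$ cuts it into arcs isotopic to vertical arcs of these annuli, one in each. Every component of $\Sigma$ meets $L$, because $\wh S$ has no closed component.

Let $E$ be the exterior of $L$ in $X_1$, with two meridional sutures on each torus, and with $\partial(\Sigma\cap E)$ in one suture of each pair. Decompose $E$ along $\Sigma\cap E$. The result has $k$ tripled sutures. Once each triple is replaced by a single suture, the annuli above become product disks, and decomposing along them gives $\wh{\cN'}$. So the outer part of $SFH(E;\kappa)$ has dimension $2^k\dim SFH(\wh{\cN'};\kappa)$. Filling the $k$ sutures which contain $\partial(\Sigma\cap E)$ gives $X_1$ minus $k$ balls. By Lemma~\ref{lem:Filling},
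\[2^{k-1}\sum_{\fs\in\mathcal T'}h(\fs)\le2^k\dim SFH(\wh{\cN'};\kappa).\]

With (\ref{eq:Lower}), this gives $\dim SFH(\cN')\le\dim SFH(\wh{\cN'};\kappa)$. Lemma~\ref{lem:Filling} gives the opposite inequality on each component, so (P3) holds for every component. By Lemma~\ref{lem:Open}, $\wh S$ is incompressible. An innermost disk argument now gives an essential sphere of $X$ disjoint from the $\wh F_i$ and from $\wh S$. The component containing it is a piece.
\end{proof}

\begin{lem}\label{lem:Inherit}
Let $P\rightsquigarrow P'$ be the decomposition of a piece along a good surface $S_1$. Then some component $P''$ of $P'$ gives a piece, and
\[\dim SFH(P'')\le\dim SFH(P')\le\dim SFH(P).\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Open}, (S1) applies to both $S_1$ and $\wh S_1$. By (P3), the inequality of Lemma~\ref{lem:Filling} is an equality for every $\mathfrak u$. Summing over the outer structures gives
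\[\dim SFH(\wh{P'};\kappa)=\dim SFH(P')>0.\]
We conclude as in the last paragraph of the previous proof.
\end{proof}

Call a piece {\it final} if $\wh P$ contains a submanifold $Q\cong B^{\circ}$ such that $\kappa\cap Q$ is a union of components of $\kappa\cap\wh P$.

\begin{lem}\label{lem:Annulus}
Let $\cA$ be an incompressible product annulus in a piece $P$ which is not final. Then some component $P''$ of $P$ cut along $\cA$ gives a piece, and $\dim SFH(P'')\le\dim SFH(P)$.
\end{lem}
\begin{proof}
Let $c_{\pm}\subset R_{\pm}(\wh P)$ be the ends of $\cA$. As $R(\wh P)$ is incompressible, both ends or neither bound disks in it.

Suppose both do. By (\ref{eq:Ball}), $\cA$ and the two disks bound a submanifold $U\subset\wh P$, and $U$ is a ball because the piece is not final. The annulus cuts $P$ into taut manifolds $P_{\rm in}\subset U$ and $P_{\rm out}$. The ends of $\cA$ are homologically nontrivial in $R(P)$, so (S1) applies to $\cA\subset P$. Also $\wh P$ is a filling of $P_{\rm out}$, with $U$ as one of the cylinders, and the twisting class is that of a nonempty union of vertical arcs in each cylinder. Hence
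\begin{align*}
\dim SFH(P_{\rm in})\dim SFH(P_{\rm out})&\le\dim SFH(P)\\
&=\dim SFH(\wh P;\kappa)\le\dim SFH(P_{\rm out}).
\end{align*}
So $P_{\rm in}$ is a product, and $\kappa$ is vertical in $U$. Thus $P_{\rm out}\subset\wh P$ is a piece.

Suppose neither end bounds a disk. If $\cA$ can be oriented so that both ends are boundary-coherent in $R(\wh P)$, it is good, and Lemma~\ref{lem:Inherit} applies. Otherwise the curves $c_{\pm}$ bound subsurfaces $G_{\pm}\subset R_{\pm}(\wh P)$ of positive genus, lying on the same side of $\cA$. Every closed surface in $\wh N_i$ separates $\wh N_i$. Applying this to $G_+\cup\cA\cup G_-$, we see that $\cA$ separates $P$. Let $P_{\rm in}$ be the side meeting $G_{\pm}$, and let $P_{\rm out}$ be the other side.

A push-off of $R_+(P_{\rm out})\cup\cA\cup R_-(P_{\rm in})$ is a good surface. It decomposes $P$ into
\[P_{\rm in}\cup\big(R_+(P_{\rm out})\times I\big)\quad\text{and}\quad P_{\rm out}\cup\big(R_-(P_{\rm in})\times I\big).\]
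In the first manifold, the product component adjacent to $\cA$ has an unfilled suture. So one product disk, missing the filled sutures, separates it from $P_{\rm in}$. In the second, first decompose along the vertical annulus over a nonseparating curve of $G_-$. This creates unfilled sutures, and a product disk then separates the product from $P_{\rm out}$. All these surfaces are good, and filled products contain no essential spheres. By Lemma~\ref{lem:Inherit}, a copy of $P_{\rm in}$ or of $P_{\rm out}$ is the required piece.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Sphere}]
We first show that a final piece exists. Suppose not. By Lemma~\ref{lem:First} there is a piece $P$ which minimizes $\dim SFH(P)$. By (S4) and Lemma~\ref{lem:Annulus}, we may assume that $P$ is reduced.

Then $P$ is horizontally prime. Indeed, a horizontal surface is good. If it is parallel to neither of $R_{\pm}(P)$, there is a nonproduct component on each side of it. By (S2) and Lemma~\ref{lem:Inherit} we would get a piece with smaller $SFH$.

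Next, $H^1(\wh P)=0$. A nonzero class would restrict to a nonzero class on $P$ which vanishes on the filled sutures. The groomed surface dual to it given by (S3) is good. The structures which are outer for it lie in an affine hyperplane of $H^2(P,\partial P;\mathbb R)$ \cite[Lemma~3.10]{J2}. By (S4) they do not contain the whole support of $SFH(P)$, so again we would get a piece with smaller $SFH$.

Hence $\partial\wh P$ consists of spheres. By (\ref{eq:Ball}) and (P4), $\wh P\cong B^{\circ}$, so the piece is final after all.

Now take a final piece and its submanifold $Q$. Let
\[X=\wh P_0\supset\wh P_1\supset\dots\supset\wh P_n=\wh P\]
be the successive components in its construction. Let $\delta$ be a subarc of $\kappa$ with endpoints in $Q$, not contained in $Q$. Then $\delta\not\subset\wh P_n$. Let $j$ be maximal with $\delta\subset\wh P_j$. The arc $\delta$ meets the surface along which $\wh P_j$ is decomposed, always positively. So its image is nonzero in $H_1(\wh P_j/Q)$. By (P1), the map
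\[\pi_1(\wh P_j)=\pi_1(\wh P_j/Q)*\pi_1(Q)\longrightarrow\pi_1(X/Q)*\pi_1(Q)=\pi_1(X)\]
is injective. It respects the factors, so the image of $\delta$ is nontrivial in $\pi_1(X/Q)$.
\end{proof}

\section{Proof of the main theorem}\label{sect:Main}

It remains to verify \eqref{eq:Star} and assemble the results. We use the zero surgery formula of Ozsv\'ath and Szab\'o \cite[Section~4.8]{OSzInt}, as stated in \cite[Section~2]{HL}. For $b_1(Y)=0$, the part of $HF^{\circ}(X;\kappa)$ with $\langle c_1,[\wh F]\rangle=2s$ is the homology of the mapping cone of
\[v^{\circ}_s+t\,h^{\circ}_s:A^{\circ}_s\to CF^{\circ}(Y),\]
where $\circ$ is the plus or hat version. Putting $t=1$ gives the untwisted homology. For $s\ne0$ the variable $t$ has nonzero degree, so the twisted and untwisted hat groups have the same dimension. Below, $v$ and $h$ also denote the maps on homology. Condition \eqref{eq:Star} is unchanged if we replace $2-2g$ by $2g-2$, or $Y$ by $-Y$.

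\begin{lem}\label{lem:Star}
Let $K$ be a null-homologous knot of genus $g\ge1$ in a rational homology sphere $Y$. Then \eqref{eq:Star} holds if $\wh v_0$ is surjective, or if $Y$ is an L-space.
\end{lem}
\begin{proof}
The chain map $v^+_{g-1}$ is onto. In a reduced model of the knot Floer complex its kernel is $\HFKh(Y,K,g)$, with $U$ acting as zero. So the cone of $\wh v_{g-1}$ has homology of dimension $2\dim\HFKh(Y,K,g)$. If $\wh v_0$ is surjective, so is $\wh v_{g-1}$, through which it factors. Then $\wh v_{g-1}+t\wh h_{g-1}$ is also surjective. The two cones have homology of the same dimension, which is \eqref{eq:Star}.

Let $Y$ be an L-space, and fix a Spin$^c$ structure on $Y$. Now $v^+_{g-1}$ is surjective on homology. It follows, as in \cite{OSzKnot,AiNi}, that the part of $HF^+(X;\kappa)$ with $s=g-1$ has the same dimension as $\HFKh(Y,K,g)$. It suffices to show that $U$ acts as zero on this part, since the hat group then has twice its dimension. (Compare \cite{Wu}.)

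If $g\ge2$, we may use untwisted coefficients. In $(X\times I)\#\overline{\mathbb CP^2}$, tube $\wh F$ to the exceptional sphere $E$. Take a Spin$^c$ structure with $\langle c_1,\wh F\rangle=2-2g$ and $\langle c_1,E\rangle=-3$, and apply the adjunction relation \cite[Theorem~3.1]{OSzSympl} to this surface. Since $H_1(\wh F)$ has torsion image in $H_1(X)$, the relation and the blow-up formula show that $U$ is a scalar multiple of $U^g$ on the corresponding group $HF^+(X,\fs)$. As $U$ is locally nilpotent, $U=0$.

If $g=1$, the group is the kernel of $v+th$, where $v=v_0^+$ and $h=h_0^+$. These maps agree on the tower of $H_*(A_0^+)$, and map it onto the tower of $Y$. Their kernels are $\HFKh(Y,K,\pm1)$, and are killed by $U$. Write an element of $\ker(v+th)$ as $x+a$, with $x$ in the tower and $v(a)=0$. Then $h\big(a+(1+t^{-1})x\big)=0$. So $U$ kills both $a$ and $a+(1+t^{-1})x$, and hence kills $x+a$.
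\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Irred}]
The knot is nontrivial, since its exterior is irreducible and $Y\ne S^3$. The first assertion is Corollary~\ref{cor:AY}. So assume that $b_1(Y)=0$ and $X=A\#B$ with $B\cong Y$. We first check that each of (1)--(3) implies \eqref{eq:Star}. Case (1) is in Lemma~\ref{lem:Star}. In the other two cases we show that $\wh v_0$ is surjective, possibly after reversing the orientation of $Y$.

In case (2), for one orientation of $Y$ there is a concordance from the unknot $O$ to $K$ in $\Omega=(Y\times I)\#n\overline{\mathbb CP^2}$ which has zero intersection number with every exceptional sphere. For large $N$, surgery along it gives a cobordism $\Omega_N:Y_N(O)\to Y_N(K)$. Let $W'(K):Y_N(K)\to Y$ be the $2$--handle cobordism, which induces $\wh v_0$ in suitable Spin$^c$ structures \cite{OSzInt}. Then
\[\Omega_N\cup W'(K)\cong W'(O)\cup\Omega.\]
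On the right, take the structures which induce $\wh v_0$ for $O$ and evaluate to $\pm1$ on the exceptional spheres. The resulting map is onto $\HFh(Y)$. By the composition law it factors through $\wh v_0$ for $K$.

In case (3) we follow the rank argument of Hom and Lidman \cite{HL}. Let $r=\dim\HFh(Y)$. By the K\"unneth formula, $\dim\HFh(X)-\dim\HFh(X;\kappa)$ is $r$ times the corresponding difference for $A$. The latter is even, so the former is at least $2r$. Only $s=0$ contributes, so
\[\mathrm{rank}(\wh v_0+t\wh h_0)-\mathrm{rank}(\wh v_0+\wh h_0)\ge r.\]
The target has dimension $r$. Hence $\wh v_0=\wh h_0$, and $(1+t)\wh v_0$ is surjective.

Now let $Q$ be given by Proposition~\ref{prop:Sphere}, and use $\partial Q$ to write $\pi_1(X)=\pi_1(A)*\pi_1(B)$. The knot $\kappa$ meets $\partial Q$, because $M$ is irreducible. So
\[w=a_1b_1\cdots a_nb_n,\]
where the $b_i\in\pi_1(B)$ are the classes of the arcs of $\kappa\cap Q$, and the $a_i\in\pi_1(A)$ are those of the other arcs. By Proposition~\ref{prop:Sphere}, every product of at most $n$ cyclically consecutive $a_i$ is nontrivial. If some $b_i\ne1$, deleting the trivial $b_i$ leaves a cyclically reduced word involving both factors. This contradicts Proposition~\ref{prop:Conjugate}. So all the $b_i$ are trivial.

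Let $Z'$ be the union of $\overline{X-Q}$ and a tubular neighborhood of $\kappa$, and let $Z\subset Y$ be the corresponding submanifold containing $K$. The image of $\pi_1(Z')$ in $\pi_1(X)$ is $\pi_1(A)$, which dies in $\pi_1(Y)$ by Corollary~\ref{cor:AY}. The group $\pi_1(Z)$ is generated by loops in $Z\cap M=Z'\cap M$, so $\pi_1(Z)\to\pi_1(Y)$ is trivial. But $Z'$ contains a parallel copy of $\partial Q$, an essential sphere of $X$. This contradicts Proposition~\ref{prop:Trivial}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Slice}]
Suppose that $X=S^3_0(J)\#B$ with $B\ne S^3$. By Theorem~\ref{thm:Irred}, $b_1(Y)=0$. The knot Floer complex of a slice knot is the sum of that of the unknot and an acyclic complex \cite[Theorem~1]{Hom}. So $\wh v_0=\wh h_0\ne0$ for $J$, and twisting lowers the dimension of $\HFh(S^3_0(J))$ by $2$. By the K\"unneth formula, condition (3) of Theorem~\ref{thm:Irred} holds. Then $X$ is irreducible, a contradiction.
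\end{proof}

\end{document}
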